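# Decays of Hidden Valley mediators of spin 0 or 1/2: a classification to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The collider signature of a particle charged under both the Standard Model and a confining hidden group is set by how it decays. Beauchesne, Bertuzzo, Grilli di Cortona and Tabrizi sorted the renormalizable decay operators of such mediators into five categories. We complete this classification and extend it to arbitrary representations and operator dimensions. At the renormalizable level there is exactly one further category, and we exhibit a model that admits none of the five known ones but whose mediator decays at one loop. For a hidden $SU(N)$ with fundamental dark (s)quarks, we derive an exact formula for the smallest number of particles into which any mediator can decay. Only three two-body structures exist beyond the renormalizable ones, all at dimension five. A second formula bounds from below the dimension of the leading tree-level decay operator of any mediator. For fundamental mediators and at least two dark flavors it is exact through dimension eleven, unless the mediator and the dark (s)quark are both scalars.

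## 1 Introduction

Searches for unconventional signatures at the LHC are built around a few benchmark models, so it matters what those benchmarks leave out. Hidden Valleys [1] are a case in point. A heavy mediator is produced through its Standard Model (SM) charges and decays to a confining dark sector, giving semivisible [2] or emerging [3] jets. Its gauge numbers determine how many such jets appear and what accompanies them.

Ref. [4] classified mediators of spin 0 or 1/2 by the renormalizable operators that break their stabilizing $U(1)$ symmetry, and found five categories. Operators that preserve a discrete subgroup were discarded, and non-renormalizable ones were not studied. The emerging jet searches of Ref. [5] use the first category. Recent surveys of dark-sector portals [6, 7] study specific renormalizable models, with Ref. [6] concentrating on the decays of the dark hadrons. Ref. [8] is a review.

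More is known for particles without hidden charge. Ref. [9] tabulated the leading decay operators of a finite list of multiplets, including a loop decay induced by a trilinear operator. Colored fermions were treated through dimension five in Ref. [10]. The most extensive catalogue we know of [11] reaches dimension nine, by a computer scan over the colored fermions that pass a Landau pole cut. We are not aware of a formula for general representations, with or without a hidden group.

This article supplies such formulas and adds three cases to those of Ref. [4]. In case VI, two renormalizable operators each leave the mediator stable but together allow it to decay. Case VII consists of dimension-five operators with a field strength, and exhausts the remaining two-body decays. Case VIII contains the non-renormalizable decays to more particles. The formulas follow from one observation: after hypercharge is shifted by quark number, the electroweak charges of the SM quanta fill two balls of the same norm.

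Section 2 gives the assumptions, the new operators and two counting rules. Sections 3, 4 and 5 treat cases VI, VII and VIII. An appendix deals with identical particles.

## 2 Overview of assumptions, operators and counting procedure

### 2.1 General setup

There is one mediator $X$, a complex scalar $X^S$ or a Dirac fermion $X^F$. It transforms irreducibly and is charged under both the SM and $\mathcal G=SU(N)$. We write its gauge numbers as $(\text{color},2j+1,Y;\rho)$, where $j$ is the weak isospin and $\rho$ the representation of $\mathcal G$.

The light fields are those of the three-generation SM, the dark gluon $g_D$, and $N_f$ flavors of a fundamental dark (s)quark $n$. The latter are either all scalars $n^S$ or all Dirac fermions $n^F$. We denote the spins of $X$ and $n$ by $S_X,S_n$ and their dimensions by $\Delta_X=1+S_X$ and $\Delta_n=1+S_n$.

The mass $m_X$ lies well above the weak and confinement scales. We therefore treat the decay products as massless partons, with all gauge symmetries unbroken. Electroweak breaking can remove a Higgs leg from a decay at the cost of a power of $v/m_X$. It does not change operator dimensions.

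### 2.2 Decay of the mediator

Let $\tau$ be the color triality. Every light field satisfies

$$j+Y+\tau/3\in\mathbb Z. \tag{1}$$

A mediator that violates this known condition [12] is charged under a central gauge transformation that fixes all light fields, and it can never decay to them. We assume (1) from now on. Section 5.1 shows that it is also sufficient for a decay operator to exist.

A decay further requires that the phase symmetry $U(1)_X$ be completely broken. Suppressing gauge contractions and conjugations of light fields, the operators of Ref. [4] are:

- cases I and II: $X\psi n$, with $\psi$ a quark or a lepton;
- case III: $X^FHn^F$;
- case IV: $XHn$, $XHnn$ and $XHHn$, with scalars only;
- case V: $XXX^\dagger$, $XXX^\dagger H$ and $XXX^\dagger n$, with scalars only.

We add the following.

#### Case VI: Pairs of renormalizable operators

The mediator is a scalar with $Y=0$ and integer $j$. The Lagrangian contains an operator from each of the two lines

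$$\begin{aligned}&XXX,\quad XXXn^S;\\ &XX,\quad XXn^S,\quad XXn^Sn^S,\quad XXH^\dagger H,\quad XXXX^\dagger,\quad XXXX.\end{aligned}\tag{2}$$

#### Case VII: Three field operators involving a field strength

Let $V_{\mu\nu}$ be the gluon or $SU(2)_L$ field strength, $G_{D\mu\nu}$ the dark one and $\psi$ any SM fermion. The operators are

$$\frac1M\bar X^{a}\sigma^{\mu\nu}P_{L,R}\,n^FV^a_{\mu\nu},\qquad \frac1M\bar X^{A}\sigma^{\mu\nu}\psi\,G^A_{D\mu\nu},\qquad \frac1M X^{aA\dagger}V^a_{\mu\nu}G_D^{A\mu\nu}.\tag{3}$$

#### Case VIII: Non-renormalizable operators with more fields

These are the non-renormalizable operators $X^\dagger J$ in which $J$ contains three or more light fields.

For any mediator, we let $k(X)$ be the smallest number of light particles into which it can decay, when all gauge-invariant interactions are allowed. We let $d(X)$ be the smallest dimension of an operator linear in $X$ with a non-zero decay amplitude. For $d>4$, the tree-level width scales as $m_X(m_X/M)^{2d-8}$.

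We use the standard correspondence between operators $J$, modulo equations of motion, and suitably symmetrized polynomials in the helicity spinors of the light particles [13]. A non-zero homogeneous polynomial cannot vanish on the whole shell $P^2=m_X^2$, since rescaling brings any configuration with $P^2>0$ onto it. Every non-zero $J$ with at least two fields and the right quantum numbers therefore gives a decay.

### 2.3 Counting procedure

Take a representation of $SU(N)$ whose Young diagram has rows $\ell_1\ge\dots\ge\ell_N=0$. For each integer $t$, define

$$\nu=\sum_i(\ell_i-t),\qquad w=|\nu|,\qquad \gamma=\frac12\Big(\sum_i|\ell_i-t|-w\Big).\tag{4}$$

**Rule A.** *A product of $a$ fundamentals, $b$ antifundamentals and $c$ adjoints contains the representation only if $a-b=\nu$ and $\min(a,b)+c\ge\gamma$ for some $t$. It does contain it if these hold with equality.*

To prove this, lift the product to $U(N)$. The desired component has highest weight $\ell-t$ for some $t$, with $\nu=a-b$. Let $P_+$ and $P_-$ be the sums of the moduli of its positive and negative entries, so that $\gamma=\min(P_+,P_-)$. The weights of the factors are $e_i$, $-e_i$ and $e_i-e_k$. Hence $P_+\le a+c$ and $P_-\le b+c$, which gives the inequality.

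At equality there are exactly $P_+$ upper and $P_-$ lower indices. Fill the upper ones with a factor $e_1\wedge e_2\wedge\cdots$ for each column of the positive part of $\ell-t$. Fill the lower ones with a factor $e_N^*\wedge e_{N-1}^*\wedge\cdots$ for each column of the negative part. This is a highest-weight vector of weight $\ell-t$. Its upper and lower indices take disjoint values, so all traces vanish and any $c$ pairs can be read as adjoints.

From now on, $t,\nu,w,\gamma$ refer to the color of $X$, and $t',\nu',w',\gamma'$ to $\rho$. The integer $\nu$ is the net quark number of the final state. We introduce the additive charge

$$y=Y-\nu/6.\tag{5}$$

The SM quanta and their antiparticles have the following values.

| Quantum | $Q$ | $u_R,d_R$ | $e_R$ | $L,H$ | $W$ | $B$, gluon |
|---|---|---|---|---|---|---|
| $(j,y)$ | $(\frac12,0)$ | $(0,\pm\frac12)$ | $(0,\pm1)$ | $(\frac12,\pm\frac12)$ | $(1,0)$ | $(0,0)$ |

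Quarks realize every point with $j+|y|=1/2$, and so do antiquarks. Colorless quanta realize every point with $j+|y|=0$ or $1$.

**Rule B.** *One can choose $q$ quarks and antiquarks of net number $\nu$, together with $s$ colorless SM quanta, so that they couple to $(j,Y)$ if and only if $j+|y|\le q/2+s$.*

Necessity is the triangle inequality. For sufficiency, note that $j+|y|-q/2$ is an integer by (1). While it is positive, subtract $(1,0)$, $(\frac12,\frac12)$ or $(0,1)$ from $(j,|y|)$, keeping both entries non-negative. Each step uses one colorless quantum. Once $j+|y|\le q/2$, take $2j$ doublet quarks, and choose the other $q-2j$ to be singlets whose charges sum to $y$. Any unused colorless quanta are taken to be $B$ bosons.

## 3 Case VI: Pairs of renormalizable operators

**Result 1.** *A renormalizable Lagrangian breaks $U(1)_X$ completely if and only if it contains an operator of cases I–V or a pair of case VI. Case VI cannot be dropped. For $\mathcal G=SU(3)$ with a fundamental $n^S$, the scalar $(1,5,0;6)$ admits no operator of cases I–V, yet it decays through case VI.*

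### 3.1 Completeness of the list

The unbroken subgroup of $U(1)_X$ is trivial exactly when the charges of the operators have greatest common divisor 1. Renormalizable operators have charge at most 4. We thus need either charge 1, or charge 3 together with charge 2 or 4.

An operator linear in $X$ must contain an SM field and a dark field. Dimension counting and Lorentz invariance then leave cases I–IV. The only other operators of charge 1 are those of case V.

Charge 3 requires a scalar mediator and one of $XXX$, $XXXn^S$ or $XXXH$. Operators of charge 2 or 4 contain an even number of Higgs doublets, so they require $Y=0$ or $\pm1/2$. This excludes $XXXH$, which requires $Y=\pm1/6$. The other two force $Y=0$ and integer $j$, which leaves (2).

### 3.2 A mediator outside cases I–V

Cases I–IV need $j\le1$, so they are not available to $(1,5,0;6)$. Dark triality forbids every operator of case V except $XXX^\dagger n$. There the pair $XX$ must have isospin 2, which is symmetric under exchange. It must also lie in $6\otimes\bar3=15\oplus3$ of $\mathcal G$. However,

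$$6\otimes6=(15'\oplus\bar6)_{\rm sym}\oplus15_{\rm antisym},$$

so this operator vanishes by Bose symmetry.

Now write the mediator as $X^{iA}$, with $i$ a sextet index and $A$ an index in a real basis of the quintuplet. Let $S^k$ be the sextet bilinear $nn$. The determinant of a symmetric $3\times3$ matrix defines a symmetric invariant $c_{ijk}$, which we normalize by $c_{ikl}\bar c^{jkl}=\delta_i^j$. The trace of three real symmetric traceless matrices defines a symmetric invariant $d_{ABC}$. The couplings

$$\mathcal L\supset-\frac\mu6\,c_{ijk}d_{ABC}X^{iA}X^{jB}X^{kC}-\frac\lambda2\,c_{ijk}X^{iA}X^{jA}S^k+\text{h.c.}\tag{6}$$

are therefore allowed. The first preserves a $\mathbb Z_3$ and the second a $\mathbb Z_2$.

### 3.3 Decay amplitude

Consider $X\to nnWW$ at order $\mu\lambda^*g_2^2$. Two mediator lines join the two vertices of (6) into a loop. Both $W$ bosons must attach directly to this loop. Otherwise it would couple isospin 2 to singlets and at most one triplet.

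We evaluate the amplitude where the $nn$ pair carries zero momentum. Then $S$ is a constant background. It shifts the squared-mass matrix of the real components $\Phi$ of $X$ by a matrix $U_n$ that commutes with the isospin generators $T^a$.

What remains is the scalar loop known from $h\to\gamma\gamma$ [14]. For real scalars of mass $m$, an insertion $-\frac12\Phi^TU\Phi$ carrying momentum $P$ gives the on-shell vertex

$$\frac{g_2^2}{16\pi^2}\,I(P^2,m^2)\,\mathrm{Tr}[UT^aT^b]\,W^a_{\mu\nu}W^{b\mu\nu},\qquad I=\int_0^1\!dx\int_0^{1-x}\!\!dz\,\frac{xz}{m^2-xzP^2}.\tag{7}$$

We set $P^2=m_X^2$ and $m^2=m_X^2+U_n$ inside the trace, and expand to first order in $U_n$. In the basis $(X,X^*)$, both $U$ and $U_n$ are off-diagonal. Their blocks are $\mu c_{ijk}d_{ABC}X^{kC}$ and $\lambda c_{ijk}\delta_{AB}S^k$. The result is

$$\mathcal L_{\rm eff}=-\frac{\kappa\,g_2^2\,\mu\lambda^*}{16\pi^2m_X^4}\,d_{ABC}(T^aT^b)_{AB}\,X^{kC}S_k^\dagger\,W^a_{\mu\nu}W^{b\mu\nu}+\text{h.c.},\tag{8}$$

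where

$$\kappa=\int_0^1\!dx\int_0^{1-x}\!\!dz\,\frac{xz}{(1-xz)^2}=\frac{\pi}{3\sqrt3}-\frac{\pi^2}{18}>0.$$

By the Wigner–Eckart theorem, $d_{ABC}$ at fixed $C$ is a non-zero real combination of the matrices $\{T^a,T^b\}$. Contracting the group factor in (8) with the same coefficients gives a squared norm, so that factor is non-zero for every $C$.

The kinematic point we used lies on the boundary of phase space and below all thresholds of the loop. By continuity, the amplitude is non-zero on an open part of phase space. Every component of $X$ therefore decays, which completes the proof of Result 1. Pair production gives four electroweak gauge bosons and four dark squarks.

## 4 Case VII: Three field operators involving a field strength

A two-body final state contains one SM quantum and one dark quantum. Their helicities must satisfy $|h_1-h_2|=S_X$, by conservation of angular momentum along the decay axis. At any operator dimension and any loop order, this leaves seven possibilities.

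| Mediator | Final state | Lowest operator linear in $X$ |
|---|---|---|
| $X^S$ | $\psi\,n^F$ | cases I, II |
| $X^F$ | $\psi\,n^S$ | cases I, II |
| $X^F$ | $H\,n^F$ | case III |
| $X^S$ | $H\,n^S$ | case IV |
| $X^F$ | $V\,n^F$ | case VII |
| $X^F$ | $\psi\,g_D$ | case VII |
| $X^S$ | $V\,g_D$ | case VII |

The fermion operators in (3) are analogous to those of excited quarks and leptons [15]. The last final state, with $V=W$, appears in Ref. [4] as a loop effect of case V.

The spin-summed squared amplitude is $8m_X^4/M^2$ for either fermion operator and $2m_X^4/M^2$ for the scalar one. Hence

$$\Gamma(X^F)=\frac{m_X^3}{4\pi M^2},\qquad \Gamma(X^S)=\frac{m_X^3}{8\pi M^2}.\tag{9}$$

For the fermions,

$$c\tau\simeq0.25\ \text{mm}\,\Big(\frac{M}{10^{10}\ \text{GeV}}\Big)^2\Big(\frac{1\ \text{TeV}}{m_X}\Big)^3.$$

Prompt mediator decays therefore do not require renormalizable operators. The new tree-level signatures include pairs of resonances made of a photon and a dark jet, and dark jets initiated by $g_D$. Whether these jets are semivisible depends on the portal through which the dark hadrons decay [6].

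## 5 Case VIII: Non-renormalizable operators with more fields

### 5.1 Smallest number of decay products

For given $t$ and $t'$, define

$$s=\max\{0,\ j+|y|-w/2\},\qquad f=(2S_X+w+2S_nw')\bmod2.\tag{10}$$

Conservation of fermion parity requires the number of leptons to equal $f$ modulo 2. Define also

$$\epsilon=\begin{cases}2f& s=0,\ w=0,\\ f& s=0,\ w>0,\\ f& s>0,\ y=0,\\ (f+s)\bmod 2& s>0,\ j=\gamma=0,\\ 0&\text{otherwise.}\end{cases}\tag{11}$$

**Result 2.** *For every mediator satisfying (1),*

$$k(X)=\min_{t,t'}\,\big(w+\gamma+w'+\gamma'+s+\epsilon\big).\tag{12}$$

*The only exceptions are scalars with the gauge numbers of $Vn^S$ or $Hg_D$. For them (12) gives 2, while $k=3$.*

The expression grows with $|t|$ and $|t'|$, so only finitely many values need to be tried.

To derive (12), first treat the final particles as distinguishable and fix $t,t'$. By Rule A, the smallest number of dark quanta is $w'+\gamma'$.

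Suppose the SM part has $w$ net (anti)quarks, $r$ additional quark–antiquark pairs, $c$ gluons and $p$ colorless quanta. Write its size as $w+\gamma+x$. Rule A gives $r+c\ge\gamma$, so

$$x=2r+c+p-\gamma\ \ge\ r+p.$$

Rule B gives $r+p\ge s$. Thus $x\ge s$, and equality is reached with $r=0$, $c=\gamma$ and $p=s$. It remains to impose the lepton parity $f$.

1. **$s=0$, $w=0$.** The state with $x=0$ has no lepton. Since $j=y=0$, one lepton alone cannot be added. A neutral pair $LH$ can, so $f=1$ costs two particles.

2. **$s=0$, $w>0$.** Again $x=0$ has no lepton. Any quark can be replaced by another quark and a lepton doublet with the same total gauge numbers. So $f=1$ costs one particle.

3. **$s>0$, $y=0$.** At $x=s$ Rule B is saturated, so every quantum has $y=0$ and none is a lepton. Replacing a $W$ by $LH$ gives $f=1$ with one more particle.

4. **$s>0$, $j=\gamma=0$.** At $x=s$ we have $r=0$, and saturation forces all $s$ colorless quanta to be singlet leptons. Replacing one by two lepton doublets changes the parity with one more particle.

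5. **Otherwise**, $s>0$ and $y\neq0$. If $j>0$, one step of Rule B can be $(\frac12,\frac12)$, which may be a Higgs or a lepton. If $j=0$ and $\gamma>0$, a gluon and a singlet lepton can be traded for $u_R\bar d_R$ or its conjugate, by Rule A. Both parities occur at $x=s$.

These are the five lines of (11), so (12) is a lower bound for any interaction.

Appendix A.1 shows that, for three or more particles, neither angular momentum nor statistics imposes a further condition. For two particles, the helicity rule of Section 4 removes only $X^S\to Vn^S$ and $X^S\to Hg_D$. Adding a $B$ boson turns these into allowed three-body decays. This proves Result 2.

For the mediator of Section 3, (12) gives $k=4$. The decay (8) therefore has the smallest possible multiplicity.

### 5.2 Dimension of the leading operator

For given $t,t'$ and an integer $0\le r\le\gamma$, let $q=w+2r$ and

$$C=\max\Big\{0,\ \ 2j-q,\ \ j+|y|-\frac q2,\ \ \frac j2+\frac32|y|-\frac34q\Big\},\tag{13}$$

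$$\Delta=\Delta_X+\Delta_nw'+2\gamma'+\frac32w+2\gamma+r+C.\tag{14}$$

Set $\eta=0$ if $\Delta$ is an integer. If it is not, set

$$\eta=\begin{cases}1/2& j>0\text{ and }C>0,\\ 5/2& q=j=y=0,\\ 3/2&\text{otherwise.}\end{cases}\tag{15}$$

**Result 3.** *For every mediator satisfying (1),*

$$d(X)\ \ge\ d_0\equiv\min_{t,t',r}(\Delta+\eta).\tag{16}$$

*Equality holds if some minimizer satisfies three conditions:*

- *(a) $X$ is a fermion, or $n$ is a fermion and $w'\geq1$;*
- *(b) $w'\le N_f$, and either $N\le3$ or $\gamma'\le2$;*
- *(c) the field content constructed below has at most five SM fermions of each species.*

**Lower bound.** Take any operator $X^\dagger J$. Rule A fixes $t$ and $t'$. The dimension of the dark fields exceeds $\Delta_nw'+2\gamma'$ by a non-negative integer, since a pair $n\bar n$ has dimension 2 or 3.

Let $J$ contain $r_0$ quark–antiquark pairs besides its $w$ net (anti)quarks, and put $r=\min(r_0,\gamma)$. By Rule A it has at least $\gamma-r$ gluon field strengths. We call the *core* the $w$ net quarks, $r$ of the pairs and $\gamma-r$ of the gluons. The core has dimension $\frac32w+2\gamma+r$. The operator then has dimension $\Delta-C+E$, where $E$ counts the other SM fields, the derivatives and the dark excess.

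The functions $2j$, $j+|y|$ and $\frac12j+\frac32|y|$ are subadditive under tensor products. On any SM field, none of them exceeds the dimension of that field. On a quark they are at most $1$, $\frac12$ and $\frac34$ respectively. Summing over all fields gives $E\ge C$.

Suppose $\Delta$ is not an integer. The operator has integer dimension, so $E-C$ is half-odd and at least $1/2$. The bound is stronger in two situations.

- **$C=0$.** Then $E$ is half-odd. Quarks outside the core come in pairs, so $J$ contains a lepton and $E\ge3/2$. If also $q=j=y=0$, that lepton cannot be the only field with electroweak charge, so $E\ge5/2$.

- **$j=0$, $C>0$.** Take $y>0$ without loss of generality. Then $C=\frac32y-\frac34q$, and $E-C$ is a sum of non-negative terms. Each core quark gives $\frac34-\frac32y_i$. Each SM field outside the core gives its dimension minus $\frac32y_i$. Derivatives and the dark excess give integers.

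  The vanishing terms all come from isosinglets. The only non-zero term below $3/4$ is $1/4$, from $H$. Thus $E-C=1/2$ would require two undifferentiated fields $H$ and otherwise only isosinglets. But $HH$ has isospin 1, so $E-C\ge3/2$.

This proves (16).

**Attainment.** Take $w'$ dark (anti)quarks, $\gamma'$ dark field strengths and a core with $q$ quark fields. Choose the electroweak content as follows, with the remaining quarks being singlets.

| Region | Doublet quarks | Higgs fields | Singlet leptons |
|---|---|---|---|
| $j+\lvert y\rvert\le q/2$ | $2j$ | $0$ | $0$ |
| $j-\lvert y\rvert\ge q/2$ | $q$ | $2j-q$ | $0$ |
| $\lvert y\rvert-j\ge q/2$ | $0$ | $2j$ | $\lvert y\rvert-j-q/2$ |
| otherwise | $j-\lvert y\rvert+q/2$ | $j+\lvert y\rvert-q/2$ | $0$ |

Each row has $2j$ doublets, which we couple to maximal isospin. This respects the Bose symmetry of the Higgs fields. The signs of the $y_i$ can be chosen so that they sum to $y$; in the last two rows they are all equal. The Higgs fields and leptons have total dimension $C$.

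If $\Delta$ is not an integer, the fermion parity is wrong, and we correct it.

- If $j>0$ and $C>0$, a Higgs field is present. We replace it by a lepton doublet, at cost $1/2$.
- If $q=j=y=0$, we add a singlet $LH$, at cost $5/2$.
- Otherwise a quark or a singlet lepton is present. We split it as in items 2 and 4 of Section 5.1, at cost $3/2$.

The total dimension is $\Delta+\eta$. Appendix A.2 shows that under (a)–(c) these fields form a non-zero Lorentz-invariant operator without further derivatives. This proves Result 3.

### 5.3 Mediators in the fundamental of $\mathcal G$

Let $X$ be a fundamental of $\mathcal G$ and $N_f\ge2$, with $X$ and $n$ not both scalars. Then $\gamma'=0$ and $w'\ge1$ for all $t'$, with $w'=1$ at $t'=0$.

Some minimizer has $w'\le2$. For $n^S$, a larger $w'$ only adds an integer to $\Delta$. For $n^F$, taking $w'\ge3$ adds at least 3, which exceeds any $\eta$. So (a) and (b) hold. A violation of (c) needs six SM fermions, and hence a dimension of at least $5/2+9>11$. Therefore

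$$d(X)=d_0\quad\text{whenever }d_0\le11,\tag{17}$$

and all other such mediators have $d\ge12$. This classifies them through dimension eleven, with no restriction on color, isospin or hypercharge. If $X$ and $n$ are both scalars, Appendix A.2 gives the weaker statement $d_0\le d\le d_0+2$ for $d_0\le10$.

Result 3 is also exact for infinite families. For a color singlet, any $t\ne0$ adds $3w/2$ to the core and lowers $C$ by at most $w$. So for $j>0$, where $\eta\le1/2$ at $t=0$, the minimum is at $t=t'=0$. With $X$ and $n$ not both scalars, any $j>0$ and $|Y|\le j+5$,

$$d(X)=\Big\lceil\Delta_X+\Delta_n+2j+\tfrac32\max\{0,|Y|-j\}\Big\rceil.\tag{18}$$

The table lists the SM gauge numbers with $d\le6$, up to conjugation.

| $d$ | $X^S$ with $n^F$, or $X^F$ with $n^S$ | $X^F$ with $n^F$ |
|---|---|---|
| 4 | $(1,1,1)$, $(1,2,\frac12)$, $(3,1,\frac23)$, $(3,1,-\frac13)$, $(3,2,\frac16)$ | $(1,2,\frac12)$ |
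| 5 | $(1,2,\frac32)$, $(1,3,\{0,1\})$, $(3,2,\{\frac76,-\frac56\})$, $(3,3,\{\frac23,-\frac13\})$ | $(1,3,\{0,1\})$, $(8,1,0)$ |
| 6 | $(1,3,2)$, $(1,4,\{\frac12,\frac32\})$, $(3,3,\{\frac53,-\frac43\})$, $(3,4,\{\frac76,\frac16,-\frac56\})$, $(8,1,1)$, $(8,2,\frac12)$, $(\{\bar6,15\},1,\{\frac23,-\frac13\})$, $(\{\bar6,15\},2,\frac16)$ | $(1,1,\{1,2\})$, $(1,2,\frac32)$, $(1,4,\{\frac12,\frac32\})$, $(3,1,\{\frac53,\frac23,-\frac13,-\frac43\})$, $(3,2,\{\frac76,\frac16,-\frac56\})$, $(3,3,\{\frac23,-\frac13\})$, $(6,1,\{\frac43,\frac13,-\frac23\})$, $(6,2,\{\frac56,-\frac16\})$, $(6,3,\frac13)$, $(8,1,1)$, $(8,2,\frac12)$, $(8,3,0)$ |

The first row reproduces cases I–III of Ref. [4]. For $N=3$ there is one more entry at $d=6$: the scalar $(8,1,0)$, which decays to a gluon and two dark antiquarks.

As an independent check, setting $w'=\gamma'=0$ in (14) describes a fermion with SM charges only. Equation (16) then gives:

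- $d=6$ for $(3,1,-\frac73)$, $(\bar3,1,\frac43)$ and $(8,1,0)$;
- $d=7$ for $(3,2,\frac{19}6)$ and $(3,3,-\frac73)$;
- $d=8$ for $(27,1,0)$ and $(35,1,0)$.

All seven values agree with the computer scan of Ref. [11].

## 6 Conclusion

The five categories of Ref. [4] contain every renormalizable operator that breaks $U(1)_X$ completely on its own. They do not contain every renormalizable decay mechanism. Exactly one category must be added, and (8) shows that it produces decays in a model where the other five are forbidden.

Beyond the renormalizable level, (12) gives the smallest decay multiplicity of every mediator. Only the three operators (3) add new two-body decays. Equation (16) bounds the leading tree-level operator dimension for every representation. For fundamental mediators with two or more flavors of fermionic dark quarks, it gives the full classification through dimension eleven.

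Some questions remain open. When $X$ and $n$ are both scalars, we have fixed $d$ only to within two units. Operators non-linear in $X$ obey Result 2, but they can act through loops at a dimension below $d$. We computed the amplitude of case VI for one model only. Finally, we have derived no new mass limits, which would require simulating the final states found here.

## A Some details on identical particles

### A.1 Final states with three or more particles

Take $k\ge3$ light quanta that can couple to the gauge numbers of $X$ and have the right fermion parity. Fix physical momenta $p_i=\lambda_i\tilde\lambda_i$ for which the invariants $s_{il}$ are distinct and non-zero. Let $P=\sum_ip_i$.

For a particle of helicity $h_i$, take $2|h_i|$ copies of $\lambda_i$ if $h_i<0$, or of $P\tilde\lambda_i$ if $h_i>0$. These are non-zero undotted spinors. Their number is even for $X^S$ and odd for $X^F$. In the latter case, leave one free to carry the spin of $X$.

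Contract the rest in pairs $(\chi,\chi')$ as

$$\langle\chi\,i\rangle[i\,l]\langle l\,\chi'\rangle,\qquad i\ne l,\quad i,l\in\{1,2,3\}.$$

Each of $\chi,\chi'$ is parallel to at most one of $\lambda_1,\lambda_2,\lambda_3$, so $i$ and $l$ can be chosen to make this non-zero. Multiplying by the gauge tensor gives a covariant polynomial with the right helicities, which is non-zero at the chosen point.

For $k\ge3$, every non-trivial permutation of the particles changes the list of $s_{il}$. Multiply by a polynomial in the $s_{il}$ that equals 1 at the chosen point and 0 at all its permuted images. (Anti)symmetrizing over identical particles now leaves the value at that point unchanged. Some homogeneous component of the result is therefore non-zero, and it defines the required operator.

### A.2 Operators without additional derivatives

**Gluons.** By Rule A, the color of $X$ occurs in the product of the quarks with an irreducible component $\sigma$ of $c=\gamma-r$ adjoints. Its highest weight is that of $\sigma$ plus a weight of the quarks. Rule A is saturated, so $\sigma$ has $P_+=P_-=c$. Up to conjugation, its highest weight is then $(c-i,i,-c)$ with $0\le2i\le c$.

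View the self-dual field strength as a complex three-vector. Let $\mathbf A$ and $\mathbf B$ be its color components of weights $(1,0,-1)$ and $(0,1,-1)$. Then $\mathbf A$ and $\mathbf K=\mathbf A\times\mathbf B$ are both color highest-weight vectors. Multiply

$$(\mathbf A\cdot\mathbf A)^{\lfloor(c-2i)/2\rfloor}\,(\mathbf K\cdot\mathbf K)^{\lfloor i/2\rfloor}$$

by $1$, $\mathbf A$, $\mathbf K$ or $\mathbf A\times\mathbf K$, according to the parities of $c$ and $i$. This non-zero polynomial realizes $\sigma$ with Lorentz spin 0 or 1. Either chirality may be used.

**Dark gluons.** The same construction works for $N=3$, and for $N=2$ with $\mathbf A$ alone. For general $N$, one field strength has spin 1. Two realize every symmetric gauge component with spin 0 and every antisymmetric one with spin 1. Under (b), all field strengths can thus be combined to spin 0 or 1 of a chosen chirality.

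**Fermions.** Give the dark (s)quarks distinct flavors. Assign the SM fermions of each species to the generations $1,2,3,1,2$, in that order. At most two pairs per species are then identical.

Decompose the gauge tensor into parts that are symmetric or antisymmetric in each such pair, and keep a non-zero part. A symmetric pair has spin 0 and an antisymmetric pair has spin 1. With four fields, the two unpaired ones can cancel the spin of the pair. With five, the two pairs and the unpaired field can be coupled to spin $1/2$. With three or fewer there is no constraint. Every species thus reduces to spin 0 or $1/2$.

**Lorentz contraction.** Including $X$, the number of spin-$1/2$ factors is even. Under (a), at least one is a Dirac field whose chirality is free. Choose it so that each chirality occurs an even number of times, and contract in pairs. If the field strengths have spin 1, couple one pair to spin 1 and contract it with them. The factors are built from independent variables, so the result is non-zero.

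If $X$ is a fundamental and both $X$ and $n$ are scalars, the same steps reduce the SM fields to a scalar, a vector or an (anti-)self-dual tensor. The last two are absorbed by replacing $n$ with $D_\mu n$ or $G_{D\mu\nu}n$. This costs at most two units of dimension.
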